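\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{remk}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Fc}{\mathcal{F}_c}
\newcommand{\I}{\mathbf{I}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\Mt}{\widetilde{M}}
\newcommand{\rel}{\mathit{rel}}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\vdim}{vdim}

\begin{document}

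\title[Duality for Lagrangian cobordisms]{A short proof of duality for Fukaya categories of Lagrangian cobordisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Campling proved that Biran and Cornea's Fukaya category of Lagrangian cobordisms in $\C\times M$ carries a relative weak Calabi-Yau pairing which is compatible with the weak Calabi-Yau structure on the monotone Fukaya category of $M$. We give a simpler proof of this theorem. Once their negative punctures are reversed, all the discs involved have a single output, and the duality map becomes a continuation map. Compatibility, originally obtained by analysing curves for specially adapted perturbation data, turns out to be a formal consequence of the fact that the inclusion functor is homologically full and faithful. It therefore holds for every regular choice of data, and the bimodule morphism expressing it is unique up to homotopy.
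\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Lagrangian cobordisms were introduced by Arnold \cite{Arn} and connected with the algebra of Fukaya categories by Biran and Cornea \cite{BC13,BC14}. They made the monotone cobordisms in $\C\times M$ into the objects of an $A_\infty$-category $\Fc$. To a plane curve $\gamma$ with horizontal ends they associated an inclusion functor $\I_\gamma:\F\to\Fc$, where $\F$ is the monotone Fukaya category of $M$. With these tools they showed that a cobordism expresses one of its ends as an iterated cone built from the others.

Poincar\'e duality on $\F$ takes the form of a weak Calabi-Yau structure, that is, a quasi-isomorphism from the diagonal bimodule to its linear dual \cite{KS,Sei,She}. A cobordism has boundary, so its duality should exchange absolute and relative homology. Campling \cite{Cam} found the categorical form of this statement. Perturbing the ends of the cobordisms in the direction opposite to that used in $\Fc$, she defined a \emph{relative diagonal bimodule} $\N$. Her main theorem says that counts of discs with an interior marked point give a quasi-isomorphism from the diagonal bimodule of $\Fc$ to $\N^\vee$, and that this \emph{relative weak Calabi-Yau pairing} induces the weak Calabi-Yau structure on $\F$. We give a simpler proof of all parts of that theorem, which is Theorem~\ref{thm:main} below.

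\subsection{Context and new ingredients}

To our knowledge the only earlier proof is the one in \cite[\S6]{Cam}. Its first half extends the analysis of \cite{BC14} to discs whose punctures are inputs or outputs of either sign. Its second half proves compatibility geometrically. Split data with an additional perturbation are chosen for three new families of discs with boundary on the products $\gamma\times L$, and their regularity is shown by a fibre product argument. The rigid curves are then sorted using index formulas for polygons in the plane. Finally, a certain number of intersection points has to be $1$ modulo $4$.

Our main observation is that the second half can be replaced by a few lines of algebra. Compatibility asks for a morphism $i_\rel$ such that $i_\rel^\vee\circ q$ is homotopic to the duality map of $\F$, where $q$ is the restriction of the pairing along $\I_\gamma$. Since $\I_\gamma$ is homologically full and faithful, $q$ is a quasi-isomorphism. The equation thus has exactly one solution up to homotopy (Proposition~\ref{prop:formal}), and none of the new discs has to be examined over $\gamma$.

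The first half reduces to a single case. A negative input is a positive output read backwards, and a negative output is a positive input. Campling records this, and uses it to describe the duality map on Floer complexes. Applied to all negative punctures at once, it turns every disc in the theory into a disc with positive punctures and exactly one output. These are the discs treated by Biran and Cornea, except that we also need interior marked points and discs without inputs. For that reason we include the analysis, which is a condensed form of theirs \cite[\S\S3.3, 3.4, 4.3]{BC14}.

Two other ideas are borrowed. Seidel \cite[\S2]{Sei12} compares the diagonal bimodule with a bimodule defined by different Floer data by means of a Hochschild cocycle of the kind that appears here after reversal. The role of the dual diagonal bimodule for Lefschetz fibrations is also studied in \cite{Sei12,Sei20}. The homotopy between the two versions of the pairing comes, as in \cite{Cam}, from an argument of Ganatra \cite[Proposition~5.6]{Gan}.

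We assume the standard Fredholm, compactness and gluing theory for polygons \cite{Oh,Sei}. Beyond this we quote the construction of $\Fc$ and $\I_\gamma$ (Theorem~\ref{thm:BC}) and the equivalence of two models of Hochschild cohomology (Section~\ref{sec:hoch}). From \cite{Cam} we take the definitions but no results.

\subsection{Organization of the paper}

Section~\ref{sec:alg} fixes the algebraic notation. Section~\ref{sec:CY} recalls relative weak Calabi-Yau pairings and proves the formal compatibility result. Section~\ref{sec:cob} describes the geometric construction and states the main theorem, which is proved in Section~\ref{sec:proof}.

\section{Algebraic preliminaries}\label{sec:alg}

As in the main theorem of \cite{Cam}, everything is ungraded and over $\Z_2$.

\subsection{Bimodules}

Let $\A$ be an $A_\infty$-category. A bold letter $\x=x_1\cdots x_k$ denotes a possibly empty string of morphisms $x_j\in\A(X_{j-1},X_j)$. A sum involving $\x_1,\x_2,\dots$ runs over all ways of cutting $\x$ into consecutive, possibly empty, pieces. The operation $\mu$ of $\A$ vanishes on the empty string.

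A bimodule $\M$ has spaces $\M(X,Y)$ and operations $\mu(\x,w,\y)$, where $w$ is the module input. A pre-morphism $\nu$ is a family of maps of the same shape. Put
\begin{align*}
(\nu'\circ\nu)(\x,w,\y)&=\sum\nu'(\x_1,\nu(\x_2,w,\y_1),\y_2),\\
(D\nu)(\x,w,\y)&=\sum\nu(\x_1\mu(\x_2)\x_3,w,\y)+\sum\nu(\x,w,\y_1\mu(\y_2)\y_3).
\end{align*}
The bimodule equation is $\mu\circ\mu+D\mu=0$. Pre-morphisms form a complex $\hom(\M,\M')$ with differential $\partial\nu=\mu\circ\nu+\nu\circ\mu+D\nu$. Its cycles are called \textbf{morphisms}, and $\simeq$ means that two morphisms differ by a boundary. A morphism is a \textbf{quasi-isomorphism} if its linear term $\nu_0=\nu(\emptyset,\cdot,\emptyset)$ is one.

The \textbf{diagonal bimodule} $\A_\Delta$ has spaces $\A(X,Y)$ and operations $\mu(\x w\y)$. The \textbf{dual} of $\M$ has spaces $\M^\vee(X,Y)=\M(Y,X)^\vee$. Its operations, and the dual of a pre-morphism, are given by the rule
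\[
\langle\nu^\vee(\x,f,\y),w\rangle=\langle f,\nu(\y,w,\x)\rangle .
\]
We write $\A^\vee$ for the dual of $\A_\Delta$.

For a functor $\I:\B\to\A$, let $\hat\I\x$ be the sum of the strings $\I(\x_1)\cdots\I(\x_s)$ over all cuts of $\x$ into non-empty pieces. The \textbf{pullback} $\I^*$ of a bimodule or pre-morphism substitutes $\hat\I\x,\hat\I\y$ for $\x,\y$. It commutes with duals and preserves linear terms. The functor equation says that
\[
i:\B_\Delta\to\I^*\A_\Delta,\qquad i(\x,w,\y)=\I(\x w\y),
\]
is a morphism. We call $\I$ \textbf{homologically full and faithful} if its first-order maps are quasi-isomorphisms, or equivalently if $i$ is a quasi-isomorphism.

The next fact is standard.

\begin{lem}\label{lem:invert}
If $q:\M\to\M'$ is a quasi-isomorphism, then composition with $q$ is a quasi-isomorphism $\hom(\M',\mathcal K)\to\hom(\M,\mathcal K)$ for every bimodule $\mathcal K$. In particular $q$ is invertible up to homotopy.
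\end{lem}

\begin{proof}
Filter both complexes by the total length of the strings. On the associated graded complexes only the linear terms of $\mu$ and $q$ survive. Over a field $q_0$ is a homotopy equivalence, so the graded map is a quasi-isomorphism. The filtrations are complete, which gives the first claim. The second follows by the Yoneda lemma in the homotopy category.
\end{proof}

\subsection{Yoneda functors}\label{sec:yoneda}

A functor $\mathbf F$ from $\A$ to left $\A$-modules is a bimodule in different notation. One sets $\M(X,Y)=\mathbf F(Y)(X)$ and $\mu(\x,w,\y)=\mathbf F(\y)(\x,w)$, using the module operations when $\y$ is empty. A pre-natural transformation $T$ is likewise the pre-morphism $T(\y)(\x,w)$, and the formulas for differentials and compositions agree term by term. Exchanging the roles of $\x$ and $\y$ identifies functors $\A\to(\mathit{mod}\text{--}\A)^{\mathit{opp}}$ with bimodules as well. Here natural transformations point in the direction opposite to the corresponding morphisms.

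In this dictionary the Yoneda functors $\Y^l_\A$ and $\Y^r_\A$ are both $\A_\Delta$, and composing with dualization of modules is the operation $\vee$. The operations $\mathbf G^l_\I$ and $\mathbf G^r_\I$ of \cite{Cam} restrict both a functor and its values along $\I$. They substitute $\hat\I\x,\hat\I\y$ for $\x,\y$, so both are $\I^*$.

\subsection{Hochschild complexes}\label{sec:hoch}

A Hochschild cochain with values in $\M$ is a family of multilinear maps $\x\mapsto g(\x)\in\M(X_0,X_k)$. The differential is
\[
\partial g(\x)=\sum\mu(\x_1,g(\x_2),\x_3)+\sum g(\x_1\mu(\x_2)\x_3).
\]
There is a chain map $\Lambda:CC^\bullet(\A,\M)\to\hom(\A_\Delta,\M)$ defined by
\[
\Lambda g(\x,w,\y)=\sum\mu(\x_1,g(\x_2),\x_3w\y).
\]
It is a quasi-isomorphism when $\A$ and $\M$ are homologically unital \cite[Proposition~2.5]{Gan}. A functor $\I$ and a morphism $\nu$ act on cochains by
\[
\I^*g(\x)=g(\hat\I\x),\qquad \nu_*g(\x)=\sum\nu(\x_1,g(\x_2),\x_3).
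\]

The Hochschild chain complex $CC_\bullet(\A,\N)$ is spanned by the tensors $\x\otimes z$ with $z\in\N(X_k,X_0)$. We identify its dual with $CC^\bullet(\A,\N^\vee)$ by $\langle\sigma(\x),z\rangle=\sigma(\x\otimes z)$. Then
\begin{equation}\label{eq:Lambda}
\langle\Lambda\sigma(\x,w,\y),z\rangle=\sum\sigma\bigl(\x_2\otimes\mu(\x_3w\y,z,\x_1)\bigr),
\end{equation}
so $\Lambda$ is the map written $\Gamma\circ T^\vee$ in \cite{Cam}. The maps on chains
\[
\I_*(\x\otimes z)=\hat\I\x\otimes z,\qquad\nu_*(\x\otimes z)=\sum\x_2\otimes\nu(\x_3,z,\x_1)
\]
have as duals the maps $\I^*$ and $(\nu^\vee)_*$ on cochains.

\begin{lem}\label{lem:natural}
For a Hochschild cocycle $g$, a functor $\I$ and a bimodule morphism $\nu$,
\[
\Lambda(\I^*g)=\I^*(\Lambda g)\circ i\qquad\text{and}\qquad\Lambda(\nu_*g)\simeq\nu\circ\Lambda g .
\]
\end{lem}

\begin{proof}
Both sides of the first identity equal $\sum\mu(\hat\I\x_1,g(\hat\I\x_2),\hat\I(\x_3w\y))$. On the right, $i$ supplies the piece containing $w$.

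For the second, put $\eta(\x,w,\y)=\sum\nu(\x_1,g(\x_2),\x_3w\y)$. Evaluate $\mu\circ\nu+\nu\circ\mu+D\nu=0$ on $(\x_1,g(\x_2),\x_3w\y)$ and sum over the cuts. In $\mu\circ\nu$, the terms with $w$ outside $\nu$ give $\Lambda(\nu_*g)$, and the others give $\mu\circ\eta$. In $\nu\circ\mu$, the terms with $w$ inside $\mu$ give $\nu\circ\Lambda g$. Since $\partial g=0$, the others give the part of $D\eta$ in which $\mu$ acts inside $g$. Finally, $D\nu$ gives $\eta\circ\mu$ and the rest of $D\eta$. Thus $\partial\eta=\Lambda(\nu_*g)+\nu\circ\Lambda g$.
\end{proof}

\section{Weak Calabi-Yau structures and relative pairings}\label{sec:CY}

Categories in this section are homologically unital. A cocycle $\sigma\in CC_\bullet(\A,\N)^\vee$ is \textbf{homologically non-degenerate} if the pairing $(w,z)\mapsto\sigma(\mu(w,z,\emptyset))$ identifies $H(\A(X,Y))$ with $H(\N(Y,X))^\vee$ for all $X,Y$. By \eqref{eq:Lambda}, this says exactly that $\Lambda\sigma$ is a quasi-isomorphism. A \textbf{weak Calabi-Yau structure} on $\B$ is the homotopy class of a quasi-isomorphism $\phi^\B:\B_\Delta\to\B^\vee$.

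\begin{defn}[{\cite[\S4]{Cam}}]
Let $\I:\B\to\A$ be a functor and $\N$ a homologically unital bimodule over $\A$. A \textbf{relative weak Calabi-Yau pairing} is the class of a quasi-isomorphism $\phi^\A:\A_\Delta\to\N^\vee$, together with a morphism $i_\rel:\B_\Delta\to\I^*\N$ such that $i_\rel^\vee\circ\I^*\phi^\A\circ i$ is a quasi-isomorphism. It is \textbf{compatible} with $\phi^\B$ if
\begin{equation}\label{eq:compat}
i_\rel^\vee\circ\I^*\phi^\A\circ i\simeq\phi^\B .
\end{equation}
\end{defn}

The definition has two other versions. In the Hochschild version, $\phi^\A$ and $\phi^\B$ are replaced by homologically non-degenerate cocycles $\sigma^\A$ and $\sigma^\B$. Compatibility then reads
\begin{equation}\label{eq:compatHH}
[(\I^\rel_*)^\vee\sigma^\A]=[\sigma^\B],\qquad\text{where }\I^\rel_*=\I_*\circ(i_\rel)_* .
\end{equation}

The Yoneda version is the translation through Section~\ref{sec:yoneda}. The bimodules $\N$ and $\N^\vee$ become functors $\Y^r_\rel$ and $(\Y^\vee_\rel)^l$. The morphisms $\phi^\A$, $\phi^\B$ and $i_\rel$ become natural transformations
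\[
\delta^\A:\Y^l_\A\to(\Y^\vee_\rel)^l,\qquad\delta^\B:\Y^l_\B\to(\Y^\vee_\B)^l,\qquad S^\rel:\mathbf G^r_\I(\Y^r_\rel)\to\Y^r_\B .
\]
The induced transformation $\mathcal P_\rel(\delta^\A)$ is by definition the composite of $i$, of $\mathbf G^l_\I(\delta^\A)$, and of the dual of $S^\rel$. It is the left side of \eqref{eq:compat}, so that equation reads $[\mathcal P_\rel(\delta^\A)]=[\delta^\B]$.

\begin{prop}\label{prop:formal}
Suppose that $\I$ is homologically full and faithful and that the spaces $\N(X,Y)$ are finite-dimensional. Let $\phi^\A:\A_\Delta\to\N^\vee$ and $\phi^\B:\B_\Delta\to\B^\vee$ be quasi-isomorphisms.
\begin{enumerate}
\item There is a morphism $i_\rel$ satisfying \eqref{eq:compat}. It is unique up to homotopy and is a quasi-isomorphism.
\item If $\sigma^\A,\sigma^\B$ are cocycles with $\Lambda\sigma^\A\simeq\phi^\A$ and $\Lambda\sigma^\B\simeq\phi^\B$, then \eqref{eq:compatHH} is equivalent to \eqref{eq:compat}.
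\end{enumerate}
\end{prop}

\begin{proof}
The morphism $q=\I^*\phi^\A\circ i$ is a composite of quasi-isomorphisms. Consider the chain maps
\[
\hom(\B_\Delta,\I^*\N)\xrightarrow{\ \vee\ }\hom(\I^*\N^\vee,\B^\vee)\xrightarrow{\ \circ\, q\ }\hom(\B_\Delta,\B^\vee).
\]
The first is bijective because $\N^{\vee\vee}=\N$. The second is a quasi-isomorphism by Lemma~\ref{lem:invert}. So $[\phi^\B]$ has a unique preimage $[i_\rel]$. As $q$ and $\phi^\B$ are quasi-isomorphisms, so are $i_\rel^\vee$ and $i_\rel$. This proves (1).

For (2), Lemma~\ref{lem:natural} gives, for any morphism $i_\rel$,
\[
\Lambda\bigl((\I^\rel_*)^\vee\sigma^\A\bigr)=\Lambda\bigl((i_\rel^\vee)_*\I^*\sigma^\A\bigr)\simeq i_\rel^\vee\circ\I^*(\Lambda\sigma^\A)\circ i\simeq i_\rel^\vee\circ q .
\]
The claim follows since $\Lambda$ is an isomorphism on homology for the bimodule $\B^\vee$.
\end{proof}

\section{The Fukaya category of cobordisms and its relative pairing}\label{sec:cob}

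We recall the setting of \cite[\S3]{BC14} and \cite[\S5]{Cam}. Let $(M,\omega)$ be a closed symplectic manifold; for manifolds tame at infinity, see Remark~\ref{rem:tame}. Give $\Mt=\C\times M$ the product form $\widetilde\omega$, and let $\pi:\Mt\to\C$ be the projection.

All Lagrangians, in $M$ or $\Mt$, are connected and monotone with a common monotonicity constant. They have minimal Maslov number at least two and a common count $d\in\Z_2$ of Maslov index two discs. Their fundamental groups have trivial image in that of the ambient manifold. The objects of $\F$ are the closed non-narrow ones in $M$. The objects of $\Fc$ are the \textbf{cobordisms} $W\subset\Mt$. These are compact over $[0,1]\times\R$, and elsewhere consist of finitely many ends. Each end is the product of a horizontal ray at integer height with an object of $\F$.

\subsection{Floer data and perturbation data}

Put $\Sigma=(-\frac32,\frac52)\times\R\subset\C$. The points of $\partial\Sigma$ at integer height are called \textbf{bottlenecks}. The construction uses a \textbf{profile function} $h:\C\to\R$, of which we need only the following properties.
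\begin{itemize}
\item Its Hamiltonian flow $\psi_t$ is complete and preserves $\Sigma$.
\item There is $\epsilon<\frac14$ such that, where $x<-1$ or $x>2$ and $y$ is within $\epsilon$ of an integer, $h(x,y)=h(x)$ and $|h'(x)|\le\epsilon$. The Hamiltonian vector field there is $h'(x)\partial_y$.
\item On these two intervals the only critical points of $h(x)$ are non-degenerate maxima at $-\frac32$ and $\frac52$.
\end{itemize}

A \textbf{positive Floer datum} for a pair $(W,X)$ is a pair $(H_t,J_t)$ whose chords from $W$ to $X$ are non-degenerate, and which has the following form outside $K_0\times M$ for some compact $K_0\subset(-\frac54,\frac94)\times\R$. The Hamiltonian is $H_t=h+G_t$ with $G_t$ a function on $M$, and $\pi$ is $(J_t,(\psi_t)_*i)$-holomorphic. A \textbf{negative Floer datum} has $-h$ and $\psi_{1-t}$ in place of $h$ and $\psi_t$. We fix data $\D^\pm_{W,X}$ of both signs for every pair.

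Every chord either projects into $\Sigma$ or lies over a bottleneck. Indeed, the flow preserves $\Sigma\times M$. Moreover, a chord starting at $x\notin[-\frac54,\frac94]$ moves vertically by $\pm h'(x)$ between integer heights, which forces $h'(x)=0$. In particular there are finitely many chords.

Let $S$ be a disc with boundary punctures, whose boundary components are labelled by cobordisms $W_j$. Each puncture has a sign, a Floer datum of that sign, and a strip-like end with coordinates $(s,t)$. We have $s\le0$ at an input and $s\ge0$ at an output. A \textbf{perturbation datum} on $S$ consists of a transition function $a:S\to[0,1]$, a one-form $\Theta=da\otimes h+\Theta_0$ with values in $C^\infty(\Mt)$, and compatible almost complex structures $J_z$, $z\in S$. They satisfy:
\begin{enumerate}
\item[(D1)] For $|s|\ge1$ on each end, $(\Theta,J)=(H_t\,dt,J_t)$. There $a=t$ if the end is positive and $a=1-t$ if it is negative.
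\item[(D2)] $\Theta_0$ vanishes on $T\partial S$.
\item[(D3)] There is a compact $K\subset\Sigma$ such that, outside $K\times M$, the Hamiltonian vector fields of $\Theta_0$ are vertical and $\pi$ is $(J_z,(\psi_{a(z)})_*i)$-holomorphic. It contains the sets $K_0$ of the ends and the parts of the $\pi(W_j)$ with $-\frac54\le x\le\frac94$.
\end{enumerate}
In a family of discs, $K$ is independent of the parameter. The further conditions on $a$ near the ends in \cite{BC14,Cam} may be imposed, but play no role below. A \textbf{solution} is a map $u:S\to\Mt$ with $(Du-X^\Theta)^{0,1}=0$ which has boundary on the $W_j$ and converges to chords at the punctures. Here $X^\Theta$ is the Hamiltonian vector field of $\Theta$.

\subsection{The curve configurations}

Four families of discs occur. We list the punctures clockwise, naming them by their chords. Punctures not declared negative are positive.
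\begin{itemize}
\item A \textbf{$\mu$-disc} has inputs $\x$ and one output.
\item A \textbf{$\Y$-disc} has inputs $\x,z,\y$ and an output $z'$. Both $z$ and $z'$ are negative.
\item A \textbf{$\sigma$-disc} has inputs $\x,z$, with $z$ negative, and an interior marked point.
\item A \textbf{$\delta$-disc} has inputs $\x,w,\y,z$, with $z$ negative, and an interior marked point. On the unit disc, $w$, $z$ and the marked point are at $-1$, $1$ and $0$.
\end{itemize}
With only two punctures, $\mu$-discs and $\Y$-discs are Floer strips, taken modulo translation. The interior point imposes no constraint on a solution.

When one of these discs breaks, each component again belongs to one of the four families. A node is negative precisely when it separates the negative input from the negative output or from the interior point. The ends and the data are required to be \textbf{consistent} with these degenerations in the sense of \cite[\S9]{Sei}. Thus they extend to the compactified families, restrict on each component to the data of its own family, and agree with Floer data on long necks.

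A solution is \textbf{regular} if its linearized operator, including variations of the domain, is onto. We call data \textbf{regular} if the Floer data are regular and so are all solutions of virtual dimension at most one.

Counting rigid solutions on $\mu$-discs defines $\Fc$, with $\Fc(W,X)=CF(W,X;\D^+_{W,X})$. We quote the following.

\begin{thm}[Biran--Cornea {\cite[\S3 and \S4.2]{BC14}}]\label{thm:BC}
Generic positive Floer data, and generic consistent data on the $\mu$-discs, are regular. They define a homologically unital $A_\infty$-category $\Fc$, which is independent of the choices up to quasi-isomorphism. For every embedded curve $\gamma\subset\C$ which is a cobordism in $\C\times\{\mathrm{pt}\}$, there is a homologically full and faithful functor $\I_\gamma:\F\to\Fc$ with $\I_\gamma(L)=\gamma\times L$.
\end{thm}

Biran and Cornea construct $\I_\gamma$ using data adapted to $\gamma$. For those data, $\Fc(\gamma\times L,\gamma\times L')$ is the tensor product of $\F(L,L')$ with the Morse complex of a function on $\gamma$. The first-order map of $\I_\gamma$ is the tensor product with the generator of its one-dimensional homology. For other data one composes with the comparison quasi-isomorphisms.

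\subsection{The main theorem}

Put $\N(W,X)=CF(W,X;\D^-_{W,X})$. This is the relative diagonal bimodule, written $(\Fc)^\rel_\Delta$ in \cite{Cam}. Its operation $\mu(\x,z,\y)$ has as coefficient of $z'$ the number of rigid solutions on $\Y$-discs. The numbers of rigid solutions on $\sigma$-discs and on $\delta$-discs define, respectively,
\[
\sigma^{\Fc}(\x\otimes z)\qquad\text{and}\qquad\langle\phi^{\Fc}(\x,w,\y),z\rangle .
\]
Read through Section~\ref{sec:yoneda}, the counts for $\N$ and $\phi^{\Fc}$ are the definitions of $\Y^r_\rel$ and $\delta^{\Fc}$.

The same counts can be made in $M$, with one Floer datum for each pair and with the $\mu$-data on the $\Y$-discs. There $\N$ is replaced by $\F_\Delta$, and one obtains the representatives $\sigma^\F$, $\phi^\F$ and $\delta^\F$ of the usual weak Calabi-Yau structure on $\F$ \cite{Sei,She}.

\begin{thm}[Campling]\label{thm:main}
Generic consistent data are regular. For all regular consistent data and every curve $\gamma$ as in Theorem~\ref{thm:BC}, the following hold.
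\begin{enumerate}
\item
\begin{enumerate}
\item $\N$ is a homologically unital bimodule over $\Fc$, and $\sigma^{\Fc}\in CC_\bullet(\Fc,\N)^\vee$ is a homologically non-degenerate cocycle.
\item There is a morphism $i_\rel:\F_\Delta\to\I_\gamma^*\N$ for which $[(\I_\gamma^\rel)_*^\vee\sigma^{\Fc}]=[\sigma^\F]$.
\end{enumerate}
\item
\begin{enumerate}
\item $\Y^r_\rel$ is a functor, and $\delta^{\Fc}:\Y^l_{\Fc}\to(\Y^\vee_\rel)^l$ is a natural quasi-isomorphism.
\item There is a natural transformation $S^\rel:\mathbf G^r_{\I_\gamma}(\Y^r_\rel)\to\Y^r_\F$ for which $[\mathcal P_\rel(\delta^{\Fc})]=[\delta^\F]$.
\end{enumerate}
\item The quasi-isomorphism $\Lambda=\Gamma\circ T^\vee$ sends $[\sigma^{\Fc}]$ to $[\phi^{\Fc}]$.
\end{enumerate}
Thus $\sigma^{\Fc}$ and $\delta^{\Fc}$ represent the same relative weak Calabi-Yau pairing, and it is compatible with the weak Calabi-Yau structure on $\F$.
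\end{thm}

As usual, genericity refers to the inductive choice of data: at each stage, an arbitrarily small perturbation achieves regularity. The proof also shows that $i_\rel$ is a quasi-isomorphism and is unique up to homotopy.

\section{Proof of the main theorem}\label{sec:proof}

\subsection{Reversing the negative punctures}

The \textbf{reverse} of a Floer datum $\D=(H_t,J_t)$ for $(X,W)$ is the datum $\overline\D=(-H_{1-t},J_{1-t})$ for $(W,X)$. Reversal exchanges negative and positive data. The substitution $(s,t)\mapsto(-s,1-t)$ identifies their Floer strips. Hence generic negative data are regular by Theorem~\ref{thm:BC}, their differentials square to zero, and
\begin{equation}\label{eq:reverse}
\N^\vee(W,X)=CF\bigl(W,X;\overline{\D^-_{X,W}}\bigr)
\end{equation}
is the Floer complex of a positive datum.

Make the same substitution in the coordinates of every negative end of a disc. This changes neither $(a,\Theta,J)$ nor the solutions. It turns a negative input into a positive output, and a negative output into a positive input. Every $\Y$-, $\sigma$- and $\delta$-disc has exactly one negative input and no positive output. So all four families now consist of \textbf{rooted discs}: discs whose punctures are all positive and which have exactly one output, the \textbf{root}. It suffices to do the analysis for these.

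\subsection{Compactness}

A \textbf{fibre solution} is a solution whose projection to $\C$ is constant at a bottleneck.

\begin{lem}\label{lem:confine}
A solution $u$ on a rooted disc $S$ is either a fibre solution or satisfies $\pi u(\Int S)\subset\Sigma$. Its image lies in a compact set that depends only on the boundary labels, the Floer data, and a bound for $|y|$ on $K$.
\end{lem}

\begin{proof}
Put $v(z)=\psi_{a(z)}^{-1}(\pi u(z))$. Choose a rectangle $B=[x_-,x_+]\times[-C,C]\subset\Sigma$ which contains the images under $\psi_t^{-1}$, $0\le t\le1$, of $K$ and of the projected chords lying in $\Sigma$. We take $x_-<-\frac54$ and $x_+>\frac94$, and $C\ge|q|+1$ for all heights $q$ of ends of the $W_j$. By (D3), $v$ is holomorphic wherever its value is outside $B$. Its boundary values, and its limits at the punctures, lie in the closed set
\[
Z=B\cup\{(x,\,q-\tau h'(x)):x\notin[x_-,x_+],\ 0\le\tau\le1,\ q\text{ a height of an end}\}.
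\]
This is $B$ together with disjoint thin horizontal bands, each pinched to a point at a bottleneck. Every component of $\C\setminus Z$ is unbounded, and $Z$ meets $\partial\Sigma$ only at bottlenecks.

If $v$ is constant, its value is a bottleneck or lies in $B$, and we are done. Otherwise, by the identity theorem, $v$ is an open map near every interior point whose value is outside $B$. For a component $U$ of $\C\setminus Z$, the set $v(S)\cap U$ is therefore open and closed in $U$. It is bounded, hence empty, so $v(S)\subset Z$. Bottlenecks are not interior points of $Z$. Openness thus also shows that $v(\Int S)$ misses them, and hence misses $\partial\Sigma$.

Suppose the chord at the root lies over a bottleneck $b=(x_b,q)$. Far out on that end $f=(v-b)^2$ is holomorphic, and it tends to zero as $s\to+\infty$. Since $x_b$ is a maximum of $h$, we have $(x-x_b)(y-q)\ge0$ on $Z$ near $b$. So $\operatorname{Im}f\ge0$. Along $t=0$ we have $a=0$, so $v-b$ is real and $f\ge0$. There
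\[
\partial_s\operatorname{Re}f=\partial_t\operatorname{Im}f\ge0 .
\]
A non-negative, non-decreasing function with limit zero vanishes. Thus $f(s,0)=0$ for large $s$, and by Schwarz reflection $v=b$ near the root. This is a contradiction.

The chord at the root therefore projects into $\Sigma$. Since $v(\Int S)$ is connected and misses $\partial\Sigma$, it lies in $\Sigma$. In all cases $v$ takes values in $\overline\Sigma\cap\{|y|\le C\}$, and applying $\psi_a$ proves the lemma.
\end{proof}

From now on a \textbf{family} means a family of labelled rooted discs, compactified to a manifold with corners by adding broken or unbroken rooted discs, and equipped with consistent data.

\begin{lem}\label{lem:compact}
In a family, every sequence of solutions of virtual dimension at most one has a Gromov convergent subsequence. The same holds if the data vary in a $C^\infty$-convergent sequence with uniformly bounded sets $K$.
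\end{lem}

\begin{proof}
By Lemma~\ref{lem:confine} we only need an energy bound, and we may fix the chords. The energy of a solution is
\[
E(u)=\int_Su^*\widetilde\omega-\int_Sd(u^*\Theta)+\int_SR(u),
\]
where $R$ is the curvature of $\Theta$. By Stokes' theorem and (D2), the middle integral is $\int_{\partial S}h(\pi u)\,da$ plus terms determined by the chords. Both $R$ and $da|_{\partial S}$ vanish on the ends and necks. The remaining parts of the discs vary in a compact family, and $u$ stays in a compact set. So the last two integrals are uniformly bounded.

Two solutions with the same chords glue to a sphere with holes. Each hole can be filled by a disc, since $\pi_1(W_j)$ has trivial image. By monotonicity their areas differ by the monotonicity constant times the difference of their indices, as in \cite{Oh}. This bounds the first integral from above.
\end{proof}

\subsection{Transversality}

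\begin{lem}\label{lem:fibre}
A fibre solution has the same virtual dimension in $\Mt$ as in the fibre $M$. It is regular in $\Mt$ if it is regular in $M$.
\end{lem}

\begin{proof}
Near the fibre the equation implies $\bar\partial v=0$, with $v$ as above. The linearized operator therefore maps vertical vector fields and variations of the domain to vertical forms, and on these it is the linearized operator in $M$. On the quotient it induces $\bar\partial$, acting on $W^{1,p}$ functions $\zeta:S\to\C$ with
\[
\zeta\in(1+ica)\R\ \text{ on }\partial S,\qquad c=-h''(x_b)>0 .
\]
It suffices to show that this last operator is bijective.

Let $F$ be holomorphic on $S$, with bounded imaginary part equal to $\arctan(ca)$ on $\partial S$. On each end $F=\lambda(s+it)+O(1)$, where $\lambda=\arctan c\in(0,\pi)$. Writing $\zeta=e^F\chi$ conjugates our operator to $\bar\partial$ on functions $\chi$ which are real on $\partial S$ and have $e^{\lambda s}\chi\in W^{1,p}$ on the ends. This weight allows slow growth at the inputs and forces decay at the root.

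If slow growth were allowed at every puncture, the operator would have index one and kernel the real constants, as on the closed disc. Requiring decay at the root lowers the index by one and removes the constants.
\end{proof}

\begin{prop}\label{prop:package}
Suppose that the data on the boundary strata of a family are regular. Then an arbitrarily small perturbation, flat along these strata, makes the data on the family regular.

For regular data, the zero-dimensional moduli spaces are finite. The one-dimensional ones are compactified by adding the rigid solutions over the codimension-one faces, and the rigid solutions with a rigid Floer strip attached.
\end{prop}

\begin{proof}
For a Gromov limit of solutions $u_n$ of constant virtual dimension, we have
\begin{equation}\label{eq:dim}
\vdim u_n=\sum\vdim(\text{components})+k+m .
\end{equation}
The sum is over the discs and non-stationary strips of the limit. The number $k\ge0$ is the codimension of its stratum, counting one for each strip, and $m$ is the total Maslov index of the bubbles. Each bubble contributes at least two.

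Suppose that $\vdim u_n\le1$, and that every component of virtual dimension at most one is regular. Then no term in \eqref{eq:dim} is negative. So there are no bubbles, $k\le1$, and all components are regular. Together with Lemma~\ref{lem:compact} and gluing, this proves the statements about regular data.

To obtain regular data, fix an open set $\Omega$ in the total space of the family which meets every disc and avoids the boundaries, ends and necks. First add to $\Theta$ a small generic one-form supported in $\Omega$ with values in $C^\infty(M)$. This preserves (D1)--(D3). By the usual transversality argument in $M$ \cite[\S9k]{Sei} and Lemma~\ref{lem:fibre}, it makes all fibre solutions regular. Call the result $\D$.

By Lemma~\ref{lem:confine} there is $C$ such that $K$ and the projections of all solutions for $\D$ lie in $\{|y|<C\}$. For large $n$ put
\[
K_n=[-\tfrac32+\tfrac1n,\tfrac52-\tfrac1n]\times[-C,C].
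\]
If we replace $K$ by $K_n$, then $\Theta$ may be perturbed freely on $\Omega\times K_n\times M$. The same transversality argument gives data $\D_n\to\D$ for which every solution sending a point of $\Omega$ into $\Int K_n\times M$ is regular. We claim that $\D_n$ is regular for large $n$.

If not, we get a Gromov convergent sequence of non-regular solutions $u_n$, of virtual dimension at most one, with $n\to\infty$. Suppose their domains converge to a disc $S$ in the interior of the family. The limiting solution on $S$ cannot project $\Int S$ into $\Sigma$, since $u_n$ would then send a point of $\Omega$ into $\Int K_n\times M$ for large $n$. By Lemma~\ref{lem:confine} it is a fibre solution, and so it is regular. Any other disc or strip that can occur in the limit is a Floer strip or belongs to a boundary stratum, where the data are regular by hypothesis.

The discussion of \eqref{eq:dim} now shows that the limit has no bubbles and that all its components are regular. Surjectivity of the linearized operator is preserved under gluing and small perturbations. So $u_n$ is regular for large $n$, a contradiction.
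\end{proof}

The choices of $a$ and $\Theta_0$ on a disc form convex sets, and for given $a$ the choices of $J$ form a contractible space. Data given on the boundary strata of a family thus extend consistently, as in \cite[\S9]{Sei}. Start with any regular Floer data and regular data on the $\mu$-discs. Apply Proposition~\ref{prop:package} to the $\Y$-discs, then the $\sigma$-discs, then the $\delta$-discs, each time by induction on the number of punctures. This proves the first assertion of Theorem~\ref{thm:main}.

\begin{remk}\label{rem:tame}
If $M$ is tame at infinity, one takes the data to be standard outside compact subsets of $M$. The energy bound then confines the solutions in the $M$-direction as usual, and the perturbations above are supported in a slightly larger compact set. Nothing else changes.
\end{remk}

\subsection{The relative weak Calabi-Yau pairing}

Fix regular consistent data, and write $\sigma=\sigma^{\Fc}$ and $\phi=\phi^{\Fc}$. All the counts are finite by Proposition~\ref{prop:package}.

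\begin{prop}\label{prop:pairing}
$\N$ is a bimodule, $\sigma$ is a cocycle, and $\phi$ is a quasi-isomorphism with $\phi\simeq\Lambda\sigma$. Likewise $\sigma^\F$ is a cocycle, and $\phi^\F$ is a quasi-isomorphism with $\phi^\F\simeq\Lambda\sigma^\F$.
\end{prop}

\begin{proof}
We count ends of one-dimensional moduli spaces using Proposition~\ref{prop:package}, regarding Floer strips as $\mu$-discs or $\Y$-discs.

A $\Y$-disc either breaks into two $\Y$-discs or splits off a $\mu$-disc. This gives $\mu\circ\mu+D\mu=0$ for $\N$; the case of empty strings was settled with \eqref{eq:reverse}. A $\sigma$-disc splits off either a $\Y$-disc containing the root or a $\mu$-disc. These give the two sums in $\partial\sigma$, so $\partial\sigma=0$.

Next consider discs with the same punctures $\x,w,\y,z$ as a $\delta$-disc, but with a freely moving interior point. Identify such a disc with the strip $\R\times[0,1]$ so that $w$ is at $-\infty$, the root $z$ is at $+\infty$, and $\x$ lies on $\R\times\{0\}$. Let $\theta$ be the height of the interior point. The $\delta$-discs are those with $\theta=\frac12$, and we take the half $\theta\le\frac12$ of the moduli space. Its closure is a manifold with corners, as $\frac12$ is a regular value of $\theta$ on every stratum.

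By induction and Proposition~\ref{prop:package}, these half-spaces carry regular data extending the given data on their faces. Let $\langle\beta(\x,w,\y),z\rangle$ count their rigid solutions. The one-dimensional moduli spaces have four kinds of ends.
\begin{itemize}
\item The height reaches $\theta=\frac12$. This contributes $\phi$.
\item The interior point splits off without $w$ or the root. Then $\theta\to0$, so it leaves on a $\sigma$-disc carrying a substring of $\x$, and what remains is a $\Y$-disc. This contributes $\sum\mu(\x_1,\sigma(\x_2),\x_3w\y)=\Lambda\sigma(\x,w,\y)$.
\item The interior point and $w$ split off together, leaving the root on a $\Y$-disc. This contributes $\mu\circ\beta$.
\item A $\mu$-disc splits off, with or without $w$. This contributes $\beta\circ\mu+D\beta$.
\end{itemize}
Hence $\phi+\Lambda\sigma=\partial\beta$. In particular $\phi$ is a morphism.

By \eqref{eq:reverse}, the linear term of $\phi$ is a map
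\[
\phi_0:CF(W,X;\D^+_{W,X})\to CF\bigl(W,X;\overline{\D^-_{X,W}}\bigr).
\]
It counts rigid solutions on a fixed strip with positive data at both ends, so it is a continuation map. Choose a regular datum on a strip with the two Floer data interchanged, and let $\phi_0'$ be the resulting chain map. Glue the two strips in either order and deform the glued datum to the translation-invariant one, whose rigid solutions are the stationary strips. These deformations are one-parameter families of rooted discs. By Proposition~\ref{prop:package}, both $\phi_0'\phi_0$ and $\phi_0\phi_0'$ are homotopic to the identity. So $\phi$ is a quasi-isomorphism.

The same counts in $M$, where the standard theory replaces Proposition~\ref{prop:package}, prove the statements about $\F$.
\end{proof}

\subsection{Compatibility}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:pairing}, $\N^\vee$ is quasi-isomorphic to the diagonal bimodule of $\Fc$, so $\N$ is homologically unital. Hence $\Lambda$ is a quasi-isomorphism, and the same proposition gives (3). Since $\Lambda\sigma^{\Fc}\simeq\phi^{\Fc}$ is a quasi-isomorphism, $\sigma^{\Fc}$ is homologically non-degenerate. This proves (1a). Statement (2a) is Proposition~\ref{prop:pairing} read through Section~\ref{sec:yoneda}. By Lemma~\ref{lem:invert}, $\delta^{\Fc}$ is invertible in the homological functor category.

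The spaces $\N(W,X)$ are finite-dimensional, and $\I_\gamma$ is homologically full and faithful by Theorem~\ref{thm:BC}. So Proposition~\ref{prop:formal} applies to $\phi^{\Fc}$ and $\phi^\F$. Its first part gives a morphism $i_\rel$ satisfying \eqref{eq:compat}. The corresponding natural transformation $S^\rel$ satisfies (2b). Its second part shows that the same $i_\rel$ satisfies (1b).
\end{proof}

\begin{remk}
For her adapted data, Campling writes down an explicit $i_\rel$ and verifies compatibility on the chain level. That refinement is not part of Theorem~\ref{thm:main}, and we have not reproved it. By the uniqueness in Proposition~\ref{prop:formal}, her morphism is homotopic to the one obtained here.
\end{remk}

\end{document}
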